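# Renormalized solutions without defect measure to the Fokker–Planck–Boltzmann equation with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fokker–Planck–Boltzmann equation without angular cutoff, for inverse power law interactions which are either hard or Maxwellian. For every positive diffusion coefficient and every datum with finite mass, second moments and entropy, we construct a global renormalized solution with no defect measure. We also show that its density belongs to $L^{7/6}$ and that the solution has fractional regularity in space. The proof uses Serre's compensated integrability and the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg.

**Key words.** Boltzmann equation, long-range interactions, renormalized solutions, defect measure, hypoellipticity

**AMS subject classifications.** 35Q20 (Primary), 35Q84, 35H10 (Secondary)

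## Introduction

We prove the global existence, for large data, of renormalized solutions to the Fokker–Planck–Boltzmann (FPB) equation without angular cutoff,

$$
\begin{cases}\partial_tf+v\cdot\nabla_xf-\nu\Delta_vf=Q(f,f)&\text{in }(0,\infty)\times\mathbb R^3\times\mathbb R^3,\\ f(0)=f_0.\end{cases}\tag{0.1}
$$

Here $\nu>0$ is arbitrary and

$$
Q(f,f)=\int_{\mathbb R^3\times\mathbb S^2}B(v-v_*,\sigma)\,(f'f'_*-ff_*)\,d\sigma\,dv_*,\qquad v',\,v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
$$

Equation (0.1) describes a dilute gas whose molecules collide in pairs and are also subject to a random force. If they repel each other through the potential $r^{-k}$, then $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the deviation angle and

$$
\gamma=1-4s,\qquad \sin\theta\,b(\cos\theta)\sim\theta^{-1-2s}\ \text{ as }\theta\to0,\qquad s=1/k .
$$

The potential is called hard if $k>4$ and Maxwellian if $k=4$. The kernel is never integrable in $\sigma$, because of grazing collisions.

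Renormalized solutions were introduced by DiPerna and Lions under Grad's cutoff assumption, first for (0.1) in [8] and then for $\nu=0$ in [9]. For long-range interactions and $\nu=0$, Alexandre and Villani [3] constructed global solutions for which the renormalized equation holds only as an inequality. The difference between its two sides is a nonnegative measure, called the defect measure. The same obstruction had appeared in Villani's work [17] on the Landau equation. For the regularity of these solutions we refer to Arsénio and Masmoudi [5]. Classical solutions are available near equilibrium, by Gressman and Strain [12] and Alexandre, Morimoto, Ukai, Xu and Yang [2]; for the cutoff FPB equation see Li and Matsumura [14]. As far as we know, the defect measure has not been removed for general data and any inverse power law, whether $\nu=0$ or $\nu>0$.

Our goal is to remove it for (0.1), for all $k\ge4$. We stress that the constants in the proof degenerate as $\nu\to0$, and that the case $\nu=0$ remains open. The first result concerns existence.

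**Theorem 0.1.** *Assume that $B$ and $f_0$ satisfy [B1], [B2] and [F1]. Then, there exists a renormalized solution $f$ of (0.1), according to Definition 1.2. It satisfies the local conservation of mass. For almost every $t$, it has the mass and momentum of $f_0$, and*

$$
\int f(t)|v|^2\le\int f_0\,(|v|^2+6\nu t),\qquad \int f(t)\log f(t)+4\nu\int_0^t\!\!\int|\nabla_v\sqrt f|^2+\int_0^t\!\!\int D\le\int f_0\log f_0 ,
$$

*where $D$ is Boltzmann's entropy dissipation.*

The second result contains the estimates on which the first one rests. We set

$$
\kappa=1-2s,\qquad \alpha=\frac{10(1+2s)}{91-20s}.
$$

**Theorem 0.2.** *Let $f$ be the solution provided by Theorem 0.1, $\rho=\int f\,dv$ and $T>0$. Then, $\rho\in L^{7/6}((0,T)\times\mathbb R^3)$ and $f\in L^{17/15}((0,T)\times\mathbb R^6)$. Moreover, for $|h|,|w|\le1$,*

$$
\int_0^T\!\!\int\langle v\rangle^\kappa\,|f(t,x-h,v-w)-f(t,x,v)|\le C(|h|^\alpha+|w|),\tag{0.2}
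$$

*and, for every admissible $\beta$ and every $R\geq1$,*

$$
\int_0^T\!\!\int_{|v|\le R}|\beta(f)(t,x-h,v)-\beta(f)(t,x,v)|^2\le C_{\beta,R}\,|h|^{\frac2{3+s}}.\tag{0.3}
$$

The collision operator has order $2s<2$ in $v$, so it may look like a harmless perturbation of $\nu\Delta_v$. However, its coefficients are of size $\rho$, which the usual estimates place only in $L\log L$. Hence the dissipation due to grazing collisions could concentrate where the gas is dense.

We exclude this by proving a chain rule. Mollifying $\beta(f)$ at scale $\delta$ in $x$ and $\varepsilon$ in $v$ produces two commutators, as in [10, 7]. By Theorem 0.2, they are of size $\varepsilon^2\delta^{-\frac{2+s}{3+s}}$ and $\varepsilon^{-2s}(\delta^\alpha+\varepsilon)$, and both can be made to vanish when $s\le1/4$. We then obtain a given renormalization from an almost linear one, whose defect is small. This idea comes from [8], where it is applied to the diffusion term. For the collision term we use the exponential test functions of Donsker and Varadhan [11].

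Theorem 0.2 starts from two estimates that pull in opposite directions. Serre's inequality [15, 16], which he applied to the Boltzmann equation in [15], says that a dense gas must be cold. The Fisher information produced by $\nu\Delta_v$ says that it cannot be too cold. Together they give $\rho\in L^{7/6}$. Next, we iterate Arkeryd's comparison [4] of the gain and loss terms to show that, up to entropy dissipation, the velocity distribution has rapidly decaying tails. This bounds the renormalized collision operator with an explicit dependence on the truncation level. An averaging argument in the spirit of Hörmander [13] and Bouchut [6] concludes the proof.

### 0.1. Organization of the Paper

Section 1 contains the assumptions and the notion of solution. In Section 2 we estimate the solutions of an approximate equation and prove Theorem 0.2 for their limit. In Section 3 we show that this limit has no defect measure, which proves Theorem 0.1. The appendix (Section 4) contains two technical proofs and the statements that we quote.

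### 0.2. Notation and Terminology

Primes and stars denote evaluation at $v'$, $v_*$ or $v'_*$. Derivatives of a function of one variable are written $\dot\beta,\ddot\beta$. We set $z=v-v_*$, $\cos\theta=\sigma\cdot z/|z|$, $\langle v\rangle^2=1+|v|^2$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. Thus

$$
|v'-v|=|v'_*-v_*|=|z|\sin\tfrac\theta2,\qquad|v'-v_*|=|z|\cos\tfrac\theta2 .
$$

The pre-post change of variables $(v,v_*,\sigma)\mapsto(v',v'_*,z/|z|)$ preserves $dv\,dv_*\,d\sigma$, $|z|$ and $\theta$. We write

$$
F=ff_*,\qquad F'=f'f'_*,\qquad D=\frac14\int B\,(F-F')\log\frac F{F'}\,d\sigma\,dv_*\,dv .
$$

The time $T>0$ is arbitrary but fixed. An integral without domain and differentials is taken over all the variables present, with $t\in(0,T)$. Constants may depend on $T,\nu,B,f_0$ and on their subscripts. They depend on the approximation parameter $n$ only when this is indicated.

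## 1. Assumptions/Definitions

We assume the following about the data.

- **[B1]** (Collision kernel) $B(z,\sigma)=|z|^\gamma b(\cos\theta)$, where $b\ge0$ is measurable, is not almost everywhere zero, and vanishes for $\theta>\pi/2$.
- **[B2]** (Singularity) There exists $s\in(0,1/4]$ such that $0\le\gamma\le1-4s$ and $\sin\theta\,b(\cos\theta)\le C\theta^{-1-2s}$.
- **[F1]** (Initial density) $f_0\ge0$ and $f_0\,(1+|x|^2+|v|^2+|\log f_0|)\in L^1(\mathbb R^6)$.

**Remark 1.** The restriction to $\theta\le\pi/2$ is the usual symmetrization. Hence all potentials $r^{-k}$ with $k\ge4$ are covered. We note that $\gamma+2s\le\kappa$, that $\frac12\le\kappa<1$, and that

$$
\frac{2+s}{3+s}<\frac\alpha s.\tag{1.1}
$$

Indeed, (1.1) is equivalent to $112s+31s^2-20s^3<30$, which holds for $s\le1/4$.

The next lemma is used throughout. Let $\Omega_R=\{\min(|v|,|v'|)\le R\}$, and note that

$$
|z|\le\sqrt2\,(R+|v_*|)\quad\text{on }\Omega_R\cap\{\theta\le\pi/2\}.\tag{1.2}
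$$

**Lemma 1.1.** *Let $v_*\in\mathbb R^3$, $R\ge1$, $0<\eta\le1$, and let $u=u(v)\ge0$ vanish for $|z|>Z$. Then,*

$$
\eta^{2s}\!\int_{\Omega_R}\!B\,u\min\Big(1,\frac{|v'-v|}\eta\Big)d\sigma\,dv+\int_{|v|\le R}\!|z|^\gamma u\,dv\le C(1+Z)^\kappa\min\big(\|u\|_1,\,R^3\|u\|_\infty\big).
$$

*For any bounded $u\geq0$, the left side is at most $C_R\langle v_*\rangle^\kappa\|u\|_\infty$.*

*Proof.* On the support of $u$, the kernel in the first integral is at most $Z^\gamma b\min(1,Z\theta/\eta)$. Since $2s<1$, the integral of this function in $\sigma$ is at most $CZ^{\gamma+2s}\eta^{-2s}$. This gives the bound by $\|u\|_1$, and the bound by $R^3\|u\|_\infty$ on $\{|v|\le R\}$. On $\{|v'|\le R\}$ we also use (4.1). The estimate for the second integral is immediate, and the last claim follows from (1.2). ∎

We call $\beta\in C^2([0,\infty))$ *admissible* if $\beta(0)=0$ and $(1+r)^2|\dot\beta(r)|+(1+r)^3|\ddot\beta(r)|$ is bounded. We set

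$$
\beta^\sharp(r)=r\dot\beta(r)-\beta(r),\qquad\Gamma_\beta(a,c)=\beta(c)+\dot\beta(c)(a-c)-\beta(a)=-\int_c^a(a-r)\ddot\beta(r)\,dr .
$$

The main examples are, for $L\ge1$,

$$
\beta_L(r)=\frac{Lr}{L+r},\qquad\Gamma_{\beta_L}(a,c)=\frac{L^2(a-c)^2}{(L+c)^2(L+a)} .
$$

Comparing derivatives, we see that every admissible $\beta$ satisfies

$$
|\Gamma_\beta(a,c)|+|\beta(a)-\beta(c)|^2\le C_{\beta,L}\,\Gamma_{\beta_L}(a,c).\tag{1.3}
$$

For functions $g\geq0$ and $\phi$, we have the algebraic identity

$$
g\big[\dot\beta(g')\phi'-\dot\beta(g)\phi\big]=\beta(g)(\phi'-\phi)+\Gamma_\beta(g,g')\phi'+\big[\beta^\sharp(g')\phi'-\beta^\sharp(g)\phi\big].\tag{1.4}
$$

Given $f$, let $dJ=Bf_*\,d\sigma\,dv_*\,dv\,dx\,dt$, and let $S(z)=c_B|z|^\gamma$ be the kernel given by the cancellation lemma (Lemma 4.3). We define

$$
\mathcal A_\beta(g;\phi)=\int\Big[-\beta(g)\mathcal T\phi+\nu\nabla_v\beta(g)\cdot\nabla_v\phi+\nu\ddot\beta(g)|\nabla_vg|^2\phi\Big]-\int\beta(g(0))\phi(0),
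$$

$$
\mathcal Q_\beta(g;\phi)=\int\big[\beta(g)(\phi'-\phi)+\Gamma_\beta(g,g')\phi'\big]dJ+\int(S*_vf)\,\beta^\sharp(g)\,\phi .
$$

By (1.4), for $g=f$ these are formally the two sides of (0.1) tested against $\dot\beta(f)\phi$.

**Definition 1.2.** We say that $f\ge0$ is a renormalized solution of (0.1) if the following hold for all $T,R$ and all admissible $\beta$.

1. $f\,(1+|x|^2+|v|^2+|\log f|)\in L^\infty(0,T;L^1(\mathbb R^6))$ and $\nabla_v\sqrt f\in L^2((0,T)\times\mathbb R^6)$.
2. $\int_{|v'|\le R}|\Gamma_\beta(f,f')|\,dJ<\infty$.
3. With $f(0)=f_0$, we have $\mathcal A_\beta(f;\phi)=\mathcal Q_\beta(f;\phi)$ for all $\phi\in C_c^\infty([0,T)\times\mathbb R^6)$.

**Remark 2.** All the integrals converge absolutely, by conditions 1 and 2 and Lemma 1.1. The three terms of $\mathcal Q_\beta$ are those of the decomposition in [3]. A solution *with defect measure* satisfies, in place of condition 3, only $\mathcal A_\beta\ge\mathcal Q_\beta$ for concave $\beta$ and $\phi\ge0$.

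## 2. Estimates for the approximate equation

We first construct the approximations and prove their higher integrability. We then estimate the collision operator, and finally deduce regularity in $x$.

### 2.1. Approximate solutions and higher integrability

Let $Q_n$ be the collision operator with kernel $B_n=\min(|z|^\gamma,n)\,b\,\mathbf 1_{\theta\ge1/n}$. As in [8, 9], we consider

$$
\mathcal Tf_n-\nu\Delta_vf_n=a_nQ_n(f_n,f_n),\qquad a_n=\Big(1+\frac1n\int f_n\,dv\Big)^{-1},\tag{2.1}
$$

with $f_n(0)=\min(f_0,n)+\frac1ne^{-|x|^2-|v|^2}$. We define $dJ_n$, $D_n$ and $\mathcal Q^n_\beta$ as above, with $(a_nB_n,f_n)$ in place of $(B,f)$. The following is standard, and we recall its proof in the appendix.

**Proposition 2.1.** *Equation (2.1) has a global positive solution, which is bounded on $[0,T]$. It satisfies the local conservation of mass and momentum, and the energy and entropy relations of Theorem 0.1 with equality. If $\beta$ is admissible and $\phi$ is bounded, Lipschitz and has bounded support in $v$, then*

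$$
\mathcal A_\beta(f_n;\phi)+\int\beta(f_n(T))\phi(T)=\int a_nQ_n(f_n,f_n)\,\dot\beta(f_n)\,\phi=\mathcal Q^n_\beta(f_n;\phi).\tag{2.2}
$$

The second moments control the negative part of the entropy. Hence

$$
\sup_{t\le T}\int f_n(t)\,(1+|x|^2+|v|^2+|\log f_n(t)|)+\int|\nabla_v\sqrt{f_n}|^2+\int D_n\le C.\tag{2.3}
$$

Until Corollary 2.7, we write $f$ for $f_n$. At each $(t,x)$, let $\rho$ be the mass of $f$, and let $\bar v$ and $\Theta$ be the mean and the covariance matrix of $f/\rho$. Let $\ell^2$ be the smallest eigenvalue of $\Theta$, and set

$$
I=\int\frac{|\nabla_vf|^2}f\,dv,\qquad\mathcal N=\rho^{4/3}\ell^2+I+\int f\langle v\rangle^2dv .
$$

**Proposition 2.2.** *We have $\int\mathcal N\le C$ and, for almost every $(t,x)$,*

$$
\max(1,\ell^{-2})\le\frac{\mathcal N}\rho,\qquad\rho^{7/6}\le\mathcal N,\qquad\int f^{17/15}dv\le C\mathcal N.\tag{2.4}
$$

*Proof.* The matrix $A=\mathbf 1_{(0,T)}\int f\,(1,v)\otimes(1,v)\,dv$ is positive semidefinite and integrable on $\mathbb R^4$. By the local conservation laws, its divergence consists only of the traces of $(\rho,\rho\bar v)$ at $t=0$ and $t=T$. Moreover, $\det A=\rho^4\det\Theta\ge\rho^4\ell^6$. We apply Theorem 4.2 to $A$ times a cutoff in $x$, and let the cutoff tend to $1$. This gives $\int\rho^{4/3}\ell^2\le C$, and so $\int\mathcal N\le C$ by (2.3).

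For a unit vector $e$, we have the Cramér–Rao inequality

$$
\rho=-\int(v-\bar v)\cdot e\;\,e\cdot\nabla_vf\,dv\le(\rho\;e\cdot\Theta e)^{1/2}I^{1/2}.
$$

Thus $\rho\ell^{-2}\le I$, which gives the first inequality in (2.4). It also gives $\rho^{7/3}\le\rho^{4/3}\ell^2I\le\mathcal N^2$. Finally, by Hölder's inequality and Sobolev's inequality for $\sqrt f$,

$$
\int f^{17/15}dv\le\rho^{14/15}\|f\|_{L^3_v}^{1/5}\le C\mathcal N^{4/5}I^{1/5}\le C\mathcal N.\qquad∎
$$

### 2.2. Estimates for the collision operator

Fix $\theta_1>0$ such that $\tilde b=\min(b,1)\mathbf 1_{\theta\ge\theta_1}$ is not almost everywhere zero, and assume from now on that $n\ge1/\theta_1$. The next lemma says that, unless the dissipation is large, few pairs have relative speed much larger than $\ell$.

**Lemma 2.3.** *For every $m\ge1$, every $K\ge1$ and almost every $(t,x)$,*

$$
a_n\int_{|z|\ge K\ell}ff_*\,dv\,dv_*\le C_m\Big(K^{-m}\rho^2+(\mathcal N/\rho)^{\gamma/2}D_n\Big).
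$$

*Proof.* Fix $(t,x)$ and set

$$
q(Z)=\rho^{-2}\int_{|z|\ge Z}ff_*\,dv\,dv_*,\qquad d=\frac{(\mathcal N/\rho)^{\gamma/2}D_n}{a_n\rho^2}.
$$

We must show that $q(K\ell)\le C_m(K^{-m}+d)$. Since $q\le1$, we may assume that $d$ is smaller than a fixed constant.

For $|z|\ge\ell$, (2.4) gives $B_n\ge(\rho/\mathcal N)^{\gamma/2}\tilde b$. Also, $F\le2F'+C(F-F')\log(F/F')$. Therefore, for every set $\Sigma\subset\{|z|\ge\ell\}$ of triples $(v,v_*,\sigma)$,

$$
\int_\Sigma\tilde b\,F\le2\int_\Sigma\tilde b\,F'+C\rho^2d.\tag{2.5}
$$

First, let $e$ be a unit eigenvector of $\Theta$ for $\ell^2$. For a small constant $c>0$, we have $\int_{|\sigma\cdot e|\ge c}\tilde b\,d\sigma\ge c$, whatever the direction of $z$. For $Z\ge\ell$, take $\Sigma=\{|z|\ge Z,\ |\sigma\cdot e|\ge c\}$. On this set $|(v'-v'_*)\cdot e|\ge cZ$. The pre-post change of variables and Chebyshev's inequality turn (2.5) into

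$$
q(Z)\le C(\ell^2Z^{-2}+d).\tag{2.6}
$$

Next, let $Z_0\ge\ell$ be such that $q(Z_0)\le1/2$. By averaging, there is a point $v_0$ for which

$$
\mu(Z):=\rho^{-1}\int_{|v-v_0|\ge Z}f\,dv
$$

satisfies $\mu(Z_0)\le q(Z_0)$. Let $M=1+2/\sin(\theta_1/2)$. For $Z\ge Z_0$, take $\Sigma=\{|v_*-v_0|<Z_0,\ |v-v_0|\ge MZ\}$. On $\Sigma\cap\{\tilde b>0\}$, both $v'$ and $v'_*$ are at distance at least $2Z$ from $v_*$, hence at least $Z$ from $v_0$. So (2.5) gives

$$
\mu(MZ)\le C_1\big(\mu(Z)^2+d\big),
$$

where $C_1\ge1$ does not depend on $Z_0$.

By (2.6) and the smallness of $d$, we may take $Z_0=C_2\ell$ with $q(Z_0)\le1/(4C_1)$. The sequence $y_k=C_1\mu(M^kZ_0)$ is nonincreasing, and

$$
y_0\le\tfrac14,\qquad y_{k+1}\le y_k^2+C_1^2d .
$$

If $y_i^2\le C_1^2d$ for some $i<k$, then $y_k\le2C_1^2d$. Otherwise $2y_{i+1}\le(2y_i)^2$ for all $i<k$, and so $2y_k\le2^{-2^k}$. The claim follows, since $q(2Z)\le2\mu(Z)$. ∎

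From now on we use the parameters

$$
R\ge1,\qquad L=R^{15},\qquad j=\frac{61}{10}-3s .
$$

**Lemma 2.4.** *For $0<\eta\le1$,*

$$
\eta^{2s}\int_{\Omega_{4R}}\beta_L(f)\min\Big(1,\frac{|v'-v|}\eta\Big)dJ_n+\int_{|v|\le4R}a_n|z|^\gamma f_*\,\beta_L(f)\le CR^{2j}.
$$

*Proof.* It is enough to bound the integrals in $(v,v_*,\sigma)$ by $CR^{2j}(\mathcal N+D_n)$. Let $Z_1=R^{1/10}\ell$ and $Z_2=16R^6$. We apply Lemma 1.1 to the restriction of $\beta_L(f)\le\min(f,L)$ to each of three regions.

*The region $|z|\le Z_1$.* Its contribution is at most

$$
C(1+Z_1)^\kappa\rho\,\min\big(\rho,\,L\min(Z_1,R)^3\big)\le C\rho^{4/3}L^{2/3}(1+Z_1)^\kappa\min(Z_1,R)^2\le CR^{10+\kappa+\frac15}\rho^{4/3}\ell^2 .
$$

The exponent of $R$ is at most $2j$, because $s\le1/4$.

*The region $Z_1<|z|\le Z_2$.* If $\mathcal N\ge R^{12}\rho$, its contribution is at most $CR^{6\kappa}\rho LR^3\le CR^{6+6\kappa}\mathcal N$. If $\mathcal N<R^{12}\rho$, then $\rho\le R^{72}$ by (2.4). In that case Lemma 2.3, with $K=R^{1/10}$ and $m=720$, bounds the contribution by $CR^{6\kappa}(\rho+R^{6\gamma}D_n)$.

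*The region $|z|>Z_2$.* By (1.2), we have $|v_*|\ge R^6$ and $|z|\le C|v_*|$. The contribution is at most

$$
CLR^3\int_{|v_*|\ge R^6}f_*|v_*|^\kappa dv_*\le CR^{6+6\kappa}\mathcal N .
$$

Since $6\kappa+6\gamma\le6+6\kappa\le2j$, the lemma follows. ∎

**Proposition 2.5.** *We have*

$$
\int_{|v'|\le2R}\Gamma_{\beta_L}(f,f')\,dJ_n\le CR^{2j}.\tag{2.7}
$$

*Furthermore, let $0<\eta\le1$, and let $\phi(t,x,v)$ vanish for $|v|>2R$, with $|\phi|\le1$ and $|\nabla_v\phi|\le1/\eta$. Then,*

$$
\Big|\int a_nQ_n(f,f)\,\dot\beta_L(f)\,\phi\Big|\le C\eta^{-s}R^j.\tag{2.8}
$$

*Proof.* Test (2.2), for $\beta_L$, against a cutoff $\chi(v)\in[0,1]$ which equals $1$ for $|v|\le2R$, vanishes for $|v|\ge4R$ and is $1$-Lipschitz. By (2.3), the left side is bounded by a constant. Since $|\beta_L^\sharp|\le\beta_L$, Lemma 2.4 bounds the first and the last term of $\mathcal Q^n_{\beta_L}$ by $CR^{2j}$. This proves (2.7).

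Let $\psi=\dot\beta_L(f)\phi$. The integral in (2.8) equals $\frac12\int a_nB_n(F-F')(\psi'-\psi)$. We use

$$
|F-F'|\le(\sqrt F-\sqrt{F'})^2+2\sqrt F\,|\sqrt F-\sqrt{F'}|,\qquad\int a_nB_n(\sqrt F-\sqrt{F'})^2\le\int D_n\le C .
$$

By the Cauchy–Schwarz inequality, the left side of (2.8) is at most

$$
C+C\Big(\int f\,|\psi'-\psi|^2dJ_n\Big)^{1/2}.
$$

Since $\dot\beta_L(r)=L^2/(L+r)^2$, we have $f\dot\beta_L(f)^2\le\beta_L(f)$ and

$$
f\,|\dot\beta_L(f')-\dot\beta_L(f)|^2\le\frac{4fL^2(f-f')^2}{(L+f)^2(L+f')^2}\le4\Gamma_{\beta_L}(f,f').
$$

Therefore,

$$
f\,|\psi'-\psi|^2\le8\Gamma_{\beta_L}(f,f')\mathbf 1_{|v'|\le2R}+2\beta_L(f)|\phi'-\phi|^2 .
$$

By (2.7) and Lemma 2.4, the integral of this function against $dJ_n$ is at most $C\eta^{-2s}R^{2j}$. ∎

### 2.3. Regularity in the space variable

Let $P_\delta$, $0<\delta\le1$, be the Littlewood–Paley operator in $x$ at frequency $1/\delta$, with a real and even symbol.

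**Theorem 2.6.** *The functions $f_n$ satisfy (0.2) and (0.3), with constants independent of $n$.*

*Proof.* The translation in $v$ is controlled by $\int\langle v\rangle|\nabla_vf|\le C$, which follows from (2.3). For the translation in $x$, it is enough to estimate the Littlewood–Paley pieces.

Let $\omega(v)\in[0,1]$ vanish for $|v|>2R$, with $|\nabla\omega|\le C$. Set $u=\omega\beta_L(f)\mathbf 1_{(0,T)}$ and $U=P_\delta u$. Given $q\in\{1,2\}$, $\eta\in(0,1]$ and $\phi_0$, let $\psi$ be the function provided by Lemma 4.1. We compute $\int u\,\mathcal T\psi$ from (2.2), with the test function $\omega\psi$. We bound the collision term by (2.8), and we bound the boundary terms and the term containing $\ddot\beta_L$ by (2.3). Lemma 4.1 then gives

$$
\Big|\int U\phi_0\Big|\le\Big(\tfrac12\|U\|_q+C\eta\|\nabla_vu\|_q+\frac{C\delta}{\eta^2}\|\nabla_v\beta_L(f)\|_q\Big)\|\phi_0\|_{q'}+\frac{C\delta R^j}{\eta^{1+s}}\|\phi_0\|_\infty.\tag{2.9}
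$$

*Proof of (0.3).* Fix $R$, and let $\omega=1$ for $|v|\le R$. We take $q=2$, $\phi_0=U$ and $\eta=\delta^{1/(3+s)}$. Since $\|U\|_\infty\le C_R$, we get $\|U\|_2^2\le C_R(\eta\|U\|_2+\eta^2)$. Thus $\|U\|_2\le C_R\delta^{1/(3+s)}$, which gives (0.3) for $\beta_L$. Every admissible $\beta$ is a Lipschitz function of $\beta_L$, so (0.3) holds in general.

*Proof of (0.2).* Let $\omega_r$, $r=1,2,4,\dots$, be a smooth dyadic partition of unity in $v$. Thus $\omega_r$ vanishes for $|v|>2r$ and, if $r>1$, for $|v|<r/2$. Let $R\ge r$ and $\omega=\omega_r$. By (2.3), Proposition 2.2 and the inequality $f-\beta_L(f)\le L^{-2/15}f^{17/15}$,

$$
\|\omega_rf\|_1\le Cr^{-2},\qquad\|\nabla_vu\|_1\le Cr^{-1},\qquad\|\omega_rf-u\|_1\le CR^{-2}.
$$

In (2.9) we take $q=1$, $\phi_0=\operatorname{sign}U$ and $\eta=r/R^2$. Since $\eta^{-1}\le R^j$, we obtain

$$
\|P_\delta(\omega_rf)\|_1\le CR^{-2}+C\delta\,r^{-1-s}R^{j+2+2s}.\tag{2.10}
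$$

Let $r_*=\delta^{-1/(j+3+s)}$. For $r\le r_*$, the two terms in (2.10) are balanced by

$$
R=r_*\Big(\frac r{r_*}\Big)^{\frac{1+s}{j+4+2s}}\ge r_*\Big(\frac r{r_*}\Big)^{1/5}\ge r .
$$

For $r>r_*$ we use the bound $Cr^{-2}$. Since $\kappa>2/5$,

$$
\|\langle v\rangle^\kappa P_\delta f\|_1\le Cr_*^{\kappa-2}\sum_{r\le r_*}\Big(\frac r{r_*}\Big)^{\kappa-\frac25}+C\sum_{r>r_*}r^{\kappa-2}\le Cr_*^{-1-2s}=C\delta^\alpha.\qquad∎
$$

**Corollary 2.7.** *Along a subsequence and for every $T$, we have $f_n\to f$ and $a_n\to1$ almost everywhere, and $\langle v\rangle f_n\to\langle v\rangle f$ in $L^1((0,T)\times\mathbb R^6)$. The limit satisfies conditions 1 and 2 of Definition 1.2, the conservation laws and inequalities of Theorem 0.1, and the conclusions of Theorem 0.2.*

*Proof.* By (2.2), (2.3) and (2.8), the time derivative of any mollification of $\beta_L(f_n)$ in $(x,v)$ is bounded in $L^1_{loc}(\{|v|<R\})$. By Theorem 2.6, these mollifications approximate $\beta_L(f_n)$ in $L^1$, uniformly in $n$. Hence $\beta_L(f_n)$ is relatively compact in $L^1_{loc}(\{|v|<R\})$, and a diagonal subsequence of $f_n$ converges almost everywhere.

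The bounds (2.3) give the weighted $L^1$ convergence. This yields the conservation laws and, after a further extraction, $a_n\to1$. The remaining statements follow by lower semicontinuity and Fatou's lemma. For condition 2 we use (2.7) and (1.3). ∎

## 3. Vanishing of the defect measure

In this section $f$ is the limit given by Corollary 2.7. It remains to verify condition 3 of Definition 1.2.

For $\lambda\in(0,1)$, we call an admissible $\beta$ *$\lambda$-flat* if $\dot\beta$ has compact support, $0\le\dot\beta\le1$ and $0\le-r\ddot\beta(r)\le\lambda$. Such a function is concave, so $\Gamma_\beta\ge0$. We first show that its defect is of order $\lambda$. We then prove the commutator estimates that transfer this bound to any other renormalization.

### 3.1. Analysis of the collisional dissipation

**Lemma 3.1.** *Let $\beta$ be $\lambda$-flat, $R\ge1$ and $0<\theta_0<1$. Then,*

$$
\int_{\theta<\theta_0,\ |v'|\le R}\Gamma_\beta(f_n,f_n')\,dJ_n\le C\lambda+C_{\beta,\lambda,R}\,\theta_0^{1-2s}.\tag{3.1}
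$$

*Moreover, $a_nB_nf_{n*}\Gamma_\beta(f_n,f_n')\to Bf_*\Gamma_\beta(f,f')$ in $L^1(\{\theta\ge\theta_0,\ |v'|\le R\})$.*

*Proof.* We drop the index of $f_n$ in the proof of (3.1). Let $\chi(v)\in[0,1]$ be a smooth cutoff equal to $1$ for $|v|\le R$, and set

$$
y=\lambda^{-1}\big(\chi'\dot\beta(f')-\chi\dot\beta(f)\big),\qquad H=\chi\beta^\sharp(f).
$$

Young's inequality reads

$$
Fy\le\Big(F\log\frac F{F'}-F+F'\Big)+F'(e^y-1).
$$

The first term on the right is nonnegative, and its integral against $a_nB_n$ over all angles equals $2\int D_n$. The pre-post change of variables exchanges $F$ and $F'$ and changes the sign of $y$. Hence

$$
\int_{\theta<\theta_0}fy\,dJ_n\le2\int D_n+\int_{\theta<\theta_0}f\,(e^{-y}-1)\,dJ_n.\tag{3.2}
$$

For a given collision, let $W(r)=\exp(-\chi'\dot\beta(r)/\lambda)$. Since $r\dot W/W=-\chi'r\ddot\beta/\lambda\in[0,1]$, both $W$ and $r/W$ are nondecreasing. Therefore, whatever the order of $f$ and $f'$,

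$$
f\Big(\frac{W(f')}{W(f)}-1\Big)\le\int_f^{f'}\frac{r\dot W(r)}{W(r)}\,dr=-\frac{\chi'}\lambda\big(\beta^\sharp(f')-\beta^\sharp(f)\big).
$$

We have $e^{-y}=\frac{W(f')}{W(f)}e^{-(\chi'-\chi)\dot\beta(f)/\lambda}$, and the functions $r\dot\beta$ and $\beta^\sharp$ are bounded. It follows that

$$
\lambda f\,(e^{-y}-1)\le-(H'-H)+C_{\beta,\lambda}|\chi'-\chi| .
$$

On the other hand, (1.4) gives

$$
\lambda fy=\beta(f)(\chi'-\chi)+\Gamma_\beta(f,f')\chi'+(H'-H).
$$

Inserting both relations in (3.2), we find

$$
\int_{\theta<\theta_0}\Gamma_\beta(f,f')\chi'\,dJ_n\le2\lambda\int D_n-2\int_{\theta<\theta_0}(H'-H)\,dJ_n+C_{\beta,\lambda}\int_{\theta<\theta_0}|\chi'-\chi|\,dJ_n .
$$

By Lemma 4.3, the second integral on the right is $O(\theta_0^{2-2s})$. For the third, we use $|\chi'-\chi|\le C|z|\theta$, (1.2) and (4.1), which bound it by $C_R\theta_0^{1-2s}\int f\langle v\rangle^2$. This proves (3.1).

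For the second claim, the integrands converge almost everywhere. Moreover, $\Gamma_\beta(a,c)\le C_\beta+a\dot\beta(c)$. Distinguishing whether $F_n\le KF'_n$ or not, we obtain for every $K\ge2$

$$
a_nB_nf_{n*}\Gamma_\beta(f_n,f'_n)\le C_\beta B_n\,(f_{n*}+Kf'_{n*})+\frac2{\log K}\,a_nB_n(F_n-F_n')\log\frac{F_n}{F_n'} .
$$

The first term converges in $L^1(\{\theta\ge\theta_0,|v'|\le R\})$, by Corollary 2.7, (4.1) and the pre-post change of variables. The second has integral at most $C/\log K$. Vitali's theorem concludes the proof. ∎

### 3.2. Commutator estimates

Let $m\ge0$ be a smooth radial mollifier on $\mathbb R^3$, supported in the unit ball. By (1.1), we may fix $p$ such that $\frac{2+s}{3+s}<p<\frac\alpha s$. For $\delta\in(0,1)$, we set $\varepsilon=\delta^{p/2}$ and

$$
g^{h,w}(t,x,v)=g(t,x-h,v-w),\qquad d\mathsf m=m_\delta(h)m_\varepsilon(w)\,dh\,dw,\qquad\mathcal Mg=\int g^{h,w}d\mathsf m .
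$$

We also write $\mathcal Rg=\mathcal T\mathcal Mg-\mathcal M\mathcal Tg$.

**Proposition 3.2.** *Let $\beta,\zeta$ be admissible and $\phi\in C_c^\infty([0,T)\times\mathbb R^6)$. Set $g=\beta(f)$, which we assume to be nonnegative, $G=\mathcal Mg$ and $\xi=\dot\zeta(G)\phi$. Then, as $\delta\to0$,*

$$
\int\xi\,\mathcal Rg\to0\qquad\text{and}\qquad\int g\,\big((\mathcal M\xi)'-\mathcal M\xi\big)\,dJ\to\mathcal Q_\zeta(g;\phi).
$$

*Proof.* Let $\phi$ vanish for $|v|>R$. In this proof, constants may depend on $\beta,\zeta,\phi$.

*Step 1: transport.* Since $m$ is radial, $w\,m_\varepsilon(w)=-\varepsilon^2\nabla\tilde m_\varepsilon(w)$ for some smooth $\tilde m$ supported in the unit ball. Hence

$$
\mathcal Rg=-\varepsilon^2\operatorname{div}_v\big(\tilde m_\varepsilon*_v\nabla m_\delta*_xg\big).
$$

The gradient $\nabla_v\xi$ is bounded in $L^2$, because $\nabla_vg\in L^2$. Since $\int\nabla m_\delta=0$, estimate (0.3) gives

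$$
\Big|\int\xi\,\mathcal Rg\Big|\le C\varepsilon^2\delta^{\frac1{3+s}-1}=C\delta^{p-\frac{2+s}{3+s}}\to0 .
$$

*Step 2: translating the collision partner.* Let $dJ^{h,w}$ be defined as $dJ$, with $f^{h,w}$ in place of $f$. Suppose that a function $\Psi$ satisfies

$$
|\Psi|\le C\min(1,|v'-v|/\varepsilon)\,\mathbf 1_{\Omega_R}.
$$

By Lemma 1.1 and (0.2), uniformly for $|h|\le\delta$ and $|w|\le\varepsilon$,

$$
\Big|\int\Psi\,dJ^{h,w}-\int\Psi\,dJ\Big|\le C\varepsilon^{-2s}(\delta^\alpha+\varepsilon)=C(\delta^{\alpha-ps}+\varepsilon^{1-2s})\to0.\tag{3.3}
$$

Collisions commute with translations in $x$ and $v$, and $|\nabla_v\xi|\le C/\varepsilon$. Therefore,

$$
\int g\big((\mathcal M\xi)'-\mathcal M\xi\big)dJ=\iint g^{h,w}(\xi'-\xi)\,dJ^{h,w}d\mathsf m=\int G\,(\xi'-\xi)\,dJ+o(1).
$$

The function $G$ is smooth in $v$. Hence (1.4) and Lemma 4.3 show that the last integral equals $\mathcal Q_\zeta(G;\phi)$.

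*Step 3: small angles.* For $\theta_2>0$, let $\Sigma_R=\{\theta<\theta_2,\ |v'|\le R\}$ and $\mathcal E=\int_{\Sigma_R}(G'-G)^2dJ$. This quantity is finite by Lemma 1.1. We expand one of the factors $G'-G$ and use (3.3) twice:

$$
\begin{aligned}
\mathcal E&=\iint_{\Sigma_R}\big((g^{h,w})'-g^{h,w}\big)(G'-G)\,dJ^{h,w}d\mathsf m+o(1)\\
&\le\frac12\int_{\Sigma_{R+1}}(g'-g)^2dJ+\frac12\iint_{\Sigma_R}(G'-G)^2\,dJ^{h,w}d\mathsf m+o(1)\\
&=\frac12\int_{\Sigma_{R+1}}(g'-g)^2dJ+\frac12\mathcal E+o(1).
\end{aligned}
$$

Thus

$$
\limsup_{\delta\to0}\mathcal E\le\int_{\Sigma_{R+1}}(g'-g)^2dJ .
$$

The right side tends to zero with $\theta_2$, by (1.3) and condition 2 of Definition 1.2.

*Step 4: conclusion.* It is enough to argue along a subsequence for which $G\to g$ almost everywhere. The first and the last term of $\mathcal Q_\zeta(G;\phi)$ converge by dominated convergence. So does the middle term on $\{\theta\ge\theta_2\}$, because $J$ is finite on $\{\theta\ge\theta_2,|v'|\le R\}$. On $\{\theta<\theta_2\}$ we use $|\Gamma_\zeta(G,G')|\le C(G'-G)^2$ and Step 3. Letting $\theta_2\to0$, we conclude that $\mathcal Q_\zeta(G;\phi)\to\mathcal Q_\zeta(g;\phi)$. ∎

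### 3.3. Proof of Theorem 0.1

Fix $\phi\in C_c^\infty([0,T)\times\mathbb R^6)$ and an admissible $\zeta$. Assume first that $\dot\zeta=0$ on $[k,\infty)$ for some $k\ge1$.

Let $\Xi$ be smooth and nonincreasing, with $\Xi=1$ on $(-\infty,0]$, $\Xi=0$ on $[2,\infty)$ and $|\dot\Xi|\le1$. For $\lambda\in(0,1)$, define $\beta$ by

$$
\beta(0)=0,\qquad\dot\beta(r)=\Xi\big(\lambda\log(r/k)\big).
$$

Then $\beta$ is $\lambda$-flat and $\zeta\circ\beta=\zeta$.

Let $g_n=\beta(f_n)$, $G_n=\mathcal Mg_n$ and $\xi_n=\dot\zeta(G_n)\phi$. By (2.2),

$$
\mathcal TG_n-\nu\Delta_vG_n=\mathcal Rg_n+\mathcal M\big[a_nQ_n(f_n,f_n)\dot\beta(f_n)-\nu\ddot\beta(f_n)|\nabla_vf_n|^2\big].
$$

In particular, $G_n$ is absolutely continuous in $t$ and smooth in $(x,v)$. Multiplying by $\xi_n$ gives

$$
\mathcal A_\zeta(G_n;\phi)=\int\xi_n\mathcal Rg_n+\mathcal Q^n_\beta(f_n;\mathcal M\xi_n)-\nu\int\ddot\beta(f_n)|\nabla_vf_n|^2\mathcal M\xi_n.\tag{3.4}
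$$

We have $|\mathcal M\xi_n|\le\|\dot\zeta\|_\infty\|\phi\|_\infty$. Hence, by (2.3), the last term is at most $C_{\zeta,\phi}\lambda$ in absolute value.

We let $n\to\infty$, with $\lambda$, $\delta$ and an angle $\theta_0$ fixed. For almost every $t$, the functions $G_n$ and all their derivatives in $(x,v)$ converge pointwise and boundedly, and so does $\mathcal Rg_n$. The first and the last term of $\mathcal Q_\beta^n$ have the form $\int f_{n*}H_n(t,x,v_*)$. By Lemmas 1.1 and 4.3, $|H_n|\le C\langle v_*\rangle^\kappa$ and $H_n$ converges almost everywhere. These terms therefore converge, by Corollary 2.7. To the middle term we apply Lemma 3.1.

With $g,G,\xi$ as in Proposition 3.2, we obtain

$$
\begin{aligned}
\Big|\mathcal A_\zeta(G;\phi)-\int\xi\,\mathcal Rg&-\int g\big((\mathcal M\xi)'-\mathcal M\xi\big)dJ-\int_{\theta\ge\theta_0}\Gamma_\beta(f,f')(\mathcal M\xi)'dJ\\
&-\int(S*_vf)\beta^\sharp(f)\mathcal M\xi\Big|\le C_{\zeta,\phi}\lambda+C_{\zeta,\phi,\lambda}\theta_0^{1-2s}.
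\end{aligned}
$$

The right side does not depend on $\delta$.

As $\delta\to0$, we have $\nabla_vG\to\nabla_vg$ in $L^2$. Along a subsequence, we also have $G\to g$, $G(0)\to\beta(f_0)$ and $\mathcal M\xi\to\dot\zeta(g)\phi$, boundedly and almost everywhere. Hence

$$
\mathcal A_\zeta(G;\phi)\to\mathcal A_\zeta(g;\phi)=\mathcal A_\zeta(f;\phi).
$$

We apply Proposition 3.2 and then let $\theta_0\to0$, using condition 2 of Definition 1.2. This gives

$$
\Big|\mathcal A_\zeta(f;\phi)-\mathcal Q_\zeta(g;\phi)-\int\Gamma_\beta(f,f')\dot\zeta(g')\phi'\,dJ-\int(S*_vf)\beta^\sharp(f)\dot\zeta(g)\phi\Big|\le C_{\zeta,\phi}\lambda.\tag{3.5}
$$

Directly from the definitions,

$$
\Gamma_{\zeta\circ\beta}(f,f')=\Gamma_\zeta(g,g')+\dot\zeta(g')\Gamma_\beta(f,f'),\qquad(\zeta\circ\beta)^\sharp(f)=\zeta^\sharp(g)+\dot\zeta(g)\beta^\sharp(f).
$$

Since $\zeta\circ\beta=\zeta$, inequality (3.5) reads

$$
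|\mathcal A_\zeta(f;\phi)-\mathcal Q_\zeta(f;\phi)|\le C_{\zeta,\phi}\lambda .
$$

Letting $\lambda\to0$ proves condition 3 for $\zeta$.

For a general admissible $\zeta$, define $\zeta_k$ by $\zeta_k(0)=0$ and $\dot\zeta_k(r)=\dot\zeta(r)\,\Xi(r/k)$. These functions are admissible, uniformly in $k$. We pass to the limit $k\to\infty$ by dominated convergence, using (1.3). Together with Corollary 2.7, this proves Theorems 0.1 and 0.2. ∎

## 4. Appendix

### 4.1. Technical results

The first lemma is a dual form of velocity averaging. It uses no singular integrals, and therefore holds in $L^1$ as well as in $L^2$.

**Lemma 4.1.** *Let $q\in\{1,2\}$ and $0<\delta,\eta\le1$. Assume that $u,\nabla_vu\in L^q(\mathbb R\times\mathbb R^6)$ and that $u$ has bounded support in $v$. Set $U=P_\delta u$. Then, for every $\phi_0\in L^{q'}\cap L^\infty$, there exists a function $\psi$, which is Lipschitz on sets where $v$ is bounded, such that*

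$$
\|\psi\|_r+\eta\|\nabla_v\psi\|_r\le C\frac\delta\eta\|\phi_0\|_r\qquad\text{for }r\in\{q',\infty\},
$$

$$
\Big|\int U\phi_0+\int u\,\mathcal T\psi\Big|\le\Big(\tfrac12\|U\|_q+C\eta\|\nabla_vu\|_q\Big)\|\phi_0\|_{q'} .
$$

*Proof.* Let $\phi_1$ be a mollification of $\phi_0$ in $v$ at scale $\eta$. Then

$$
\Big|\int U(\phi_0-\phi_1)\Big|\le C\eta\|\nabla_vu\|_q\|\phi_0\|_{q'} .
$$

The spectrum of $U$ in $x$ lies in an annulus of radius comparable to $1/\delta$. Hence $\int U\phi_1=\int U\phi$, where $\phi=\delta\operatorname{div}_x\Phi$ and $\Phi$ is the convolution of $\phi_1$ in $x$ with a vector valued Schwartz kernel at scale $\delta$. The $L^r$ norms of

$$
\Phi,\quad\phi,\quad\delta\nabla_x\phi,\quad\eta\nabla_v\Phi,\quad\eta\nabla_v\phi
$$

are all at most $C\|\phi_0\|_r$.

Write $\phi_{[a]}(t,x,v)=\phi(t+a,x+av,v)$. For $\tau=K\delta/\eta$, with $K\ge1$ to be chosen, let

$$
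\psi=P_\delta\int_0^\tau\phi_{[a]}\,da .
$$

Then $\|\psi\|_r\le C\tau\|\phi_0\|_r$ and $\|\nabla_v\psi\|_r\le C\tau(\eta^{-1}+\tau\delta^{-1})\|\phi_0\|_r$. Since $\mathcal T\psi=P_\delta(\phi_{[\tau]}-\phi)$ and $\nabla_x\psi$ are bounded, $\psi$ is Lipschitz for bounded $v$. Moreover,

$$
\int U\phi+\int u\,\mathcal T\psi=\int U\phi_{[\tau]} .
$$

Finally,

$$
\phi_{[\tau]}=\frac\delta\tau\Big[\operatorname{div}_v(\Phi_{[\tau]})-(\operatorname{div}_v\Phi)_{[\tau]}\Big].
$$

Integrating by parts in the first term gives

$$
\Big|\int U\phi_{[\tau]}\Big|\le\frac CK\big(\eta\|\nabla_vu\|_q+\|U\|_q\big)\|\phi_0\|_{q'},
$$

and it remains to take $K$ large. ∎

*Proof of Proposition 2.1.* Here constants depend on $n$ and $T$. Since $B_n$ is bounded, the map $\tilde Q:f\mapsto a_nQ_n(f,f)$ is Lipschitz on the nonnegative cone of $L^1(\mathbb R^6)$. Moreover, $\tilde Q(f)+Kf\ge0$ for some constant $K$. The map has at most linear growth in $L^1$ with weight $1+|x|^2+|v|^2$. It also has at most linear growth in $L^\infty$. Indeed, by (4.1), at each point $x$,

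$$
\int B_nff_*|\phi'|\,d\sigma\,dv_*\,dv\le C\rho\,\|f\|_\infty\|\phi\|_{L^1_v}.
$$

Let $\mathcal S(t)$ be the semigroup generated by $\nu\Delta_v-v\cdot\nabla_x$, which is positive and contracts $L^1$ and $L^\infty$. The Picard iterates for

$$
f(t)=e^{-Kt}\mathcal S(t)f_n(0)+\int_0^te^{-K(t-r)}\mathcal S(t-r)\big(\tilde Q(f)+Kf\big)(r)\,dr
$$

are nonnegative and converge in $C([0,T];L^1)$. They remain bounded in $L^\infty$ and in the weighted space. The limit $f_n$ is bounded from below by $e^{-Kt}\mathcal S(t)f_n(0)$, hence by a Gaussian. Thus $|\log f_n|\le C(1+|x|^2+|v|^2)$.

The function $f_n$ solves a linear Kolmogorov equation with datum and source in $L^1\cap L^\infty$. Approximating these by smooth functions shows that $\nabla_vf_n\in L^2$ and that the chain rule holds. This is the first equality in (2.2). The second follows from (1.4) and Lemma 4.3.

The conservation laws follow by testing against $1,v,|v|^2$. For the entropy identity, we apply the chain rule to $(f_n+a)\log(f_n+a)-a\log a$ and let $a\to0$. The bound on $|\log f_n|$ makes all the collision integrals absolutely convergent. ∎

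### 4.2. Prerequisites

We use the following two results.

**Theorem 4.2** (Serre [15, 16]). *Let $A$ be an integrable, compactly supported field of symmetric positive semidefinite $4\times4$ matrices on $\mathbb R^4$. Assume that its row-wise divergence is a finite measure. Then, for a universal constant $C$,*

$$
\int_{\mathbb R^4}(\det A)^{1/3}\le C\,\big(|\operatorname{Div}A|(\mathbb R^4)\big)^{4/3}.
$$

**Lemma 4.3** (Cancellation lemma, [1, Lemma 1] and its proof). *Let $k(|z|,\theta)\ge0$ vanish for $\theta>\pi/2$, and let $H\ge0$. Then, for every $v_*$,*

$$
\int k(|z|,\theta)H(v')\,d\sigma\,dv=\int\frac1{\cos^3(\theta/2)}\,k\Big(\frac{|z|}{\cos(\theta/2)},\theta\Big)H(v)\,d\sigma\,dv.\tag{4.1}
$$

*Consequently, if $k$ is bounded and $H$ is integrable, then $\int k\,(H'-H)\,d\sigma\,dv=(S_k*H)(v_*)$, where*

$$
S_k(z)=2\pi\int_0^{\pi/2}\sin\theta\Big[\frac1{\cos^3(\theta/2)}k\Big(\frac{|z|}{\cos(\theta/2)},\theta\Big)-k(|z|,\theta)\Big]d\theta .
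$$

For $k=B$ or $k=B_n$, the bracket lies between $0$ and $C\theta^2|z|^\gamma b$. Hence $0\le S_k\le C|z|^\gamma$, and $S_{B_n}\to S:=S_B=c_B|z|^\gamma$ pointwise. The angles $\theta<\theta_0$ contribute at most $C\theta_0^{2-2s}|z|^\gamma$. By Lemma 1.1 and dominated convergence, the identity extends to $k=B$ when $H$ is Lipschitz and compactly supported.
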